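# A Short Proof of Propriety for Conjugate Priors on the Stiefel Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian inference with the matrix Langevin distribution is complicated by its normalizing constant, a hypergeometric function of a matrix argument. Pal, Sengupta, Mitra and Banerjee proved that their joint conjugate prior for this distribution is proper when its modal parameter has spectral norm below one, and improper when the norm exceeds one. We give a short proof of this theorem and of its companion for the conditional prior. Minkowski's inequality for a negative exponent places a power of the relevant integral between the mean and the maximum of one explicit continuous function. Both convergence and divergence follow, because the mean and the maximum vanish together.

## 1. Introduction

Observations in the form of orthonormal frames are commonly modeled by the matrix Langevin distribution (Downs, 1972; Khatri and Mardia, 1977). Pal et al. (2019) built a Bayesian analysis of this model on two classes of conjugate priors. The foundation of that analysis is their Theorem 1, which gives conditions for the joint prior to be proper or improper. Their Theorem 2 does the same for the conditional prior. By conjugacy, these theorems also govern the posteriors.

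The closest earlier proof is that of Sengupta et al. (2017), whose auxiliary results reappear as Lemmas 2, 3, 4 and 7 in Pal et al. (2019). For convergence, it bounds the hypergeometric function from below using a small spectral-norm ball, and then matches the radius of the ball to the modal parameter. For divergence, it takes a singular value decomposition, changes variables on two manifolds, and estimates perturbed matrix products on two further neighborhoods.

A different route is through the general theorem of Diaconis and Ylvisaker (1979), which Hornik and Grün (2013) applied to the natural parameter of this model. Its proof combines Jensen's inequality for conditioned measures with an argument from convex geometry.

In this article, we avoid the lower bound for the hypergeometric function altogether. If the Haar measure defining that function is replaced by a point mass, the integral over the concentration parameters becomes a product of exponential integrals. The Haar measure is an average of point masses, and Minkowski's inequality lets us take this average last. No radius has to be chosen, and no matrix decomposition, change of variables or perturbation estimate is needed.

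The inequality itself is classical (Hardy, Littlewood and Pólya, 1952), and we include its proof. Means of negative order of Laplace transforms also arise in convex geometry; see Cordero-Erausquin, Fradelizi and Langharst (2024). We have not found the present application in the literature.

Section 2 contains the only lemma. Section 3 states and proves the two theorems, and Section 4 closes with a brief discussion.

**Notational Convention**

- $n\ge p\ge1$ are integers, $\nu>0$, and $t_+=\max(t,0)$.
- $\mathcal V_{n,p}=\{X\in\mathbb R^{n\times p}:X^TX=\mathbf I_p\}$ is the Stiefel manifold.
- $I^\star\in\mathcal V_{n,p}$ consists of the first $p$ columns of $\mathbf I_n$.
- $\mu$ and $\mu_2$ are the Haar probability measures on $\mathcal V_{n,p}$ and $\mathcal V_{p,p}$. They give positive mass to every nonempty open set, since finitely many orthogonal translates of such a set cover the manifold.
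- $\mu_1$ is Lebesgue measure on $\mathbb R_+^p=(0,\infty)^p$.
- $D$ is the diagonal matrix with diagonal $\boldsymbol d\in\mathbb R^p_+$.
- $\operatorname{etr}(A)=\exp(\operatorname{tr}A)$, and $\|\cdot\|_2$ is the spectral norm.

## 2. A Property of ${}_0F_1\left(\frac n2,\frac{D^2}{4}\right)$

The matrix Langevin density with parameters $(M,\boldsymbol d,V)$ is proportional to $\operatorname{etr}(VDM^TX)$. Its normalizing constant is

$$
{}_0F_1\Big(\frac n2,\frac{D^2}{4}\Big)=\int_{\mathcal V_{n,p}}\exp\Big(\sum_{j=1}^p d_jX_{j,j}\Big)\,d\mu(X), \tag{1}
$$

and this integral may be taken as the definition of the left side. For $\boldsymbol\eta\in\mathbb R^p$, set

$$
g(\boldsymbol d;\nu,\boldsymbol\eta)=\frac{\exp(\nu\,\boldsymbol\eta^T\boldsymbol d)}{\big[{}_0F_1(\frac n2,\frac{D^2}{4})\big]^{\nu}},
\qquad
J(\boldsymbol\eta)=\int_{\mathbb R_+^p}g(\boldsymbol d;\nu,\boldsymbol\eta)\,d\mu_1(\boldsymbol d)\in(0,\infty].
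$$

**Lemma 1.** *Let $\varphi(X)=\prod_{j=1}^p\big[\nu(X_{j,j}-\eta_j)_+\big]^{1/\nu}$. With the convention $\infty^{-1/\nu}=0$,*

$$
\int_{\mathcal V_{n,p}}\varphi\,d\mu\ \le\ J(\boldsymbol\eta)^{-1/\nu}\ \le\ \varphi(I^\star).
$$

**Proof of Lemma 1.** For a positive function $f$ on $\mathbb R_+^p$, write $\langle f\rangle=\big(\int f^{-\nu}d\mu_1\big)^{-1/\nu}$. This quantity is nondecreasing in $f$. Let

$$
w_X(\boldsymbol d)=\exp\Big(\sum_{j=1}^p(X_{j,j}-\eta_j)\,d_j\Big).
$$

Integrating the exponentials gives $\langle w_X\rangle=\varphi(X)$. By (1), we have $g=\big(\int w_X\,d\mu\big)^{-\nu}$, so $J(\boldsymbol\eta)^{-1/\nu}=\big\langle\int w_X\,d\mu\big\rangle$. The lemma therefore reads

$$
\int\langle w_X\rangle\,d\mu\ \le\ \Big\langle\int w_X\,d\mu\Big\rangle\ \le\ \langle w_{I^\star}\rangle .
$$

The right inequality holds because $X_{j,j}\le1$, so that $w_X\le w_{I^\star}$.

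The left inequality is Minkowski's inequality with exponent $-\nu$. To verify it, we may assume that $A=\int\varphi\,d\mu$ is positive. Let $Q$ be the probability measure $\varphi\,d\mu/A$. Jensen's inequality for the convex function $t^{-\nu}$ gives

$$
g\ \le\ \Big(A\int\frac{w_X}{\varphi(X)}\,dQ\Big)^{-\nu}\ \le\ A^{-\nu}\int\Big(\frac{w_X}{\varphi(X)}\Big)^{-\nu}dQ .
$$

Whenever $\varphi(X)>0$, the last integrand has integral $1$ in $\boldsymbol d$, because $\langle w_X\rangle=\varphi(X)$. Hence $J(\boldsymbol\eta)\le A^{-\nu}$ by Tonelli's theorem. $\square$

## 3. Conjugate Priors for the Matrix Langevin Distribution

### 3.1. The two classes of priors

The following definitions and theorems are those of Pal et al. (2019), with the same numbering.

**Definition 1.** For $\Psi\in\mathbb R^{n\times p}$, the *joint conjugate prior* has the kernel

$$
g(M,\boldsymbol d,V;\nu,\Psi)=\frac{\operatorname{etr}(\nu\,VDM^T\Psi)}{\big[{}_0F_1(\frac n2,\frac{D^2}{4})\big]^{\nu}}
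$$

with respect to $\mu\times\mu_1\times\mu_2$ on $\mathcal V_{n,p}\times\mathbb R_+^p\times\mathcal V_{p,p}$.

**Definition 2.** For $\boldsymbol\eta\in\mathbb R^p$, the *conditional conjugate prior* has the kernel $g(\boldsymbol d;\nu,\boldsymbol\eta)$ with respect to $\mu_1$.

**Theorem 1.** *Let $n\ge p$, $\nu>0$ and $\Psi\in\mathbb R^{n\times p}$, and let*

$$
K=\int_{\mathcal V_{n,p}}\int_{\mathcal V_{p,p}}\int_{\mathbb R_+^p}g(M,\boldsymbol d,V;\nu,\Psi)\,d\mu_1(\boldsymbol d)\,d\mu_2(V)\,d\mu(M).
$$

*(a) If $\|\Psi\|_2<1$, then $K<\infty$.*

*(b) If $\|\Psi\|_2>1$, then $K=\infty$.*

**Theorem 2.** *Let $n\ge p$, $\nu>0$ and $\boldsymbol\eta\in\mathbb R^p$. Then $J(\boldsymbol\eta)<\infty$ if and only if $\max_j\eta_j<1$.*

### 3.2. Proofs of the theorems

**Proof of Theorem 2.** If some $\eta_j\ge1$, then $\varphi(I^\star)=0$, and Lemma 1 gives $J(\boldsymbol\eta)=\infty$. Otherwise $\varphi(I^\star)>0$. Since $\varphi$ is continuous and nonnegative, $\int\varphi\,d\mu>0$, and Lemma 1 gives $J(\boldsymbol\eta)<\infty$. $\square$

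**Proof of Theorem 1.** Let $m_j$ and $v_j$ be the columns of $M$ and $V$, and put $y_j=m_j^T\Psi v_j$ and $r=\|\Psi\|_2$. Since $\operatorname{tr}(VDM^T\Psi)=\sum_jd_jy_j$, the innermost integral in $K$ equals $J(y_1,\dots,y_p)$.

(a) The columns are unit vectors, so every $y_j\le r<1$. As $J$ is nondecreasing in each coordinate, $K\le J(r,\dots,r)$. This is finite by Theorem 2.

(b) Any two unit vectors can serve as the first columns of $M$ and $V$, so the maximum of $y_1$ is $r>1$. The open set $\{(M,V):y_1>1\}$ is therefore nonempty and has positive measure. On this set, the innermost integral is infinite by Theorem 2. $\square$

### 3.3. Size of the normalizing constant

Lemma 1 also gives an explicit bound. The following example, which is not needed for the proofs, shows that it can be more accurate than the earlier one.

**Example 1.** Take $n=3$, $p=1$, $\nu=1$ and $\eta=1-\epsilon$ with $0<\epsilon\le1$. Then $X_{1,1}$ is uniform on $[-1,1]$, so $\int\varphi\,d\mu=\epsilon^2/4$. Also, the function in (1) equals $\sinh(d)/d\le e^d/(2d)$. Consequently,

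$$
2\epsilon^{-2}\le J(\eta)\le4\epsilon^{-2},
$$

and the upper bound from Lemma 1 is within a factor of two of the true value. Lemma 7 of Pal et al. (2019) uses the ball of radius $\epsilon/2$ about $I^\star$. That ball has measure $\epsilon^2/16$, which leads to the bound $32\epsilon^{-3}$.

## 4. Discussion and Future Directions

We have derived both propriety theorems, for all $n\ge p$ and $\nu>0$, from one chain of inequalities. Two elementary observations are shared with the earlier proof. The right half of Lemma 1 is the integrated form of the known bound ${}_0F_1(n/2,D^2/4)\le\operatorname{etr}(D)$, which is Lemma 2 of Pal et al. (2019). The idea of proving divergence on an open set of pairs $(M,V)$ appears in Sengupta et al. (2017). The simplification comes from integrating out $\boldsymbol d$ first. Minkowski's inequality then replaces the lower bound for ${}_0F_1$ and its tuning, and the joint theorem reduces to finding the maximum of $m_1^T\Psi v_1$.

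The proof of Theorem 2 uses only that $\mu$ is a probability measure on $\mathcal V_{n,p}$ whose support contains $I^\star$. It therefore applies unchanged when the Haar measure in (1) is replaced by any such measure, for example the Haar measure on $SO(n)$ when $p=n$.

Like the original statement, Theorem 1 makes no assertion when $\|\Psi\|_2=1$. That case depends on how fast $J$ grows as $\max_j\eta_j$ approaches $1$, and Lemma 1 may be useful in studying it.
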